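\documentclass[10pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_{\mathfrak P}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\WWW}{\mathscr{W}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\YYY}{\mathscr{Y}}
\newcommand{\ZZZ}{\mathscr{Z}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fP}{\mathfrak P}
\newcommand{\dCM}{\deg_{\mathrm{CM}}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
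\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Singular moduli for Shimura curves]{A short proof of the Gross--Zagier formula on singular moduli for Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phillips computed the arithmetic intersection of two CM divisors on a Shimura curve, extending work of Gross--Zagier and Howard--Yang. We give a short proof of his theorem. It rests on a tensor product formula, valid over any base, which expresses homomorphisms of the abelian surfaces involved through homomorphisms of elliptic curves.
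\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Phillips \cite{Ph}, which computes the arithmetic degrees of certain stacks of abelian surfaces with quaternionic and complex multiplication. That theorem carries over to Shimura curves the refinement by Howard and Yang \cite{HY} of the formula of Gross and Zagier \cite{GZ}. We recall the elliptic case first, and then state the theorem and explain what makes a short proof possible.

\subsection{Elliptic curves}
Fix imaginary quadratic fields $K_1,K_2$ with coprime discriminants $d_1,d_2$ and rings of integers $\Oo_1,\Oo_2$. The field $K=K_1\otimes_\QQ K_2$ has ring of integers $\Oo_K=\Oo_1\otimes_\ZZ\Oo_2$, and no finite prime of its real quadratic subfield $F$ ramifies in it. The different of $F$ is $\fD=\sqrt D\,\Oo_F$, where $D=d_1d_2$. The \emph{arithmetic degree} of a zero-dimensional stack $\ZZZ$ of finite type over $\Oo_K$ is
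\[
\deg(\ZZZ)=\sum_{\fP\subset\Oo_K}\log|\FF_\fP|\sum_{x\in[\ZZZ(\Fbar)]}\frac{\lg(\OOO^{\mathrm{sh}}_{\ZZZ,x})}{|\Aut(x)|},
\]
where $\FF_\fP=\Oo_K/\fP$, brackets denote isomorphism classes, and $\lg$ is length.

Call an action of $\Oo_j$ on an abelian scheme over an $\Oo_K$-scheme $S$ \emph{normalized} if each $t\in\Oo_j$ acts on the Lie algebra as the scalar $t\in\OOO_S(S)$. Let $\YYY_j$ be the stack over $\Oo_K$ of elliptic curves with a normalized $\Oo_j$-action. For $E_j\in\YYY_j(S)$, the group $L(E_1,E_2)=\Hom_S(E_1,E_2)$ is an $\Oo_K$-module under
\begin{equation}\label{action}
(t_1\otimes t_2)\bullet f=t_2\circ f\circ\bar t_1 .
\end{equation}
When $S$ is connected, the degree on this module is the trace of a unique $F$-quadratic form $\dCM$ (see Section \ref{lines}). For $\alpha\in F^\times$, let $\XXX_\alpha$ classify triples $(E_1,E_2,f)$ with $\dCM(f)=\alpha$.

For a fractional ideal $\fb$ of $F$, let $\rho(\fb)$ count the integral ideals of $K$ of relative norm $\fb$. Let $\chi$ be the character of $K/F$, so that $\chi_\fp(\fb)=-1$ exactly when $\fp$ is inert in $K$ and $\ord_\fp(\fb)$ is odd. Put $\Diff(\alpha)=\{\fp:\chi_\fp(\alpha\fD)=-1\}$.

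\begin{thmone}[Howard--Yang]
Let $\alpha\in F$ be totally positive. If $\alpha\in\fD^{-1}$ and $\Diff(\alpha)$ consists of one prime $\fp$, of residue characteristic $p$, then
\[
\deg(\XXX_\alpha)=\tfrac12\log(p)\cdot\ord_\fp(\alpha\fp\fD)\cdot\rho(\alpha\fp^{-1}\fD).
\]
Otherwise $\XXX_\alpha$ is empty.
\end{thmone}

We do not assume this result. It is the case $B=\mathrm M_2(\QQ)$ of what follows.

\subsection{QM abelian surfaces}
Let $\Oo_B$ be a maximal order in an indefinite quaternion algebra $B$ over $\QQ$ of discriminant $d_B$, and suppose that all primes $\ell\mid d_B$ are inert in $K_1$ and in $K_2$. Write $\fm_\ell$ for the maximal two-sided ideal above such an $\ell$, and $\fm_B=\prod_{\ell\mid d_B}\fm_\ell$. Then $\Oo_B/\fm_B\cong\prod_{\ell\mid d_B}\FF_{\ell^2}$.

A \emph{QM abelian surface} is an abelian scheme $A$ of relative dimension two with an action $i$ of $\Oo_B$. The Shimura curve $\MMM^B$ is the stack over $\Oo_K$ of those for which
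\begin{equation}\label{det}
\det\big(X-i(b)\mid\Lie(A)\big)=X^2-\Trd(b)X+\Nrd(b)\qquad(b\in\Oo_B).
\end{equation}
Let $\YYY_j^B$ classify QM abelian surfaces with a normalized action $\kappa$ of $\Oo_j$ commuting with $i$. Its image in $\MMM^B$ is a divisor, also written $\YYY_j^B$. For a ring homomorphism $\theta:\Oo_j\to\Oo_B/\fm_B$, the substack $\YYY_j^B(\theta)$ is defined by requiring that $\kappa(t)=i(\theta(t))$ on the group scheme $A[\fm_B]$ for all $t\in\Oo_j$.

For $A_j\in\YYY_j^B(S)$ with $S$ connected, give $L(A_1,A_2)=\Hom_{\Oo_B}(A_1,A_2)$ the action \eqref{action}. It carries the \emph{QM degree} $\deg^*$, a positive definite quadratic form recalled in (S4) below, which is again the trace of a unique $F$-quadratic form $\dCM$. Given a ring homomorphism $\Theta:\Oo_K\to\Oo_B/\fm_B$, set
\[
\XXX^B_\Theta=\YYY_1^B(\Theta|_{\Oo_1})\times_{\Oo_K}\YYY_2^B(\Theta|_{\Oo_2}),
\]
and let $\XXX^B_{\Theta,\alpha}$ classify objects $(A_1,A_2)$ of $\XXX^B_\Theta$ together with an $f\in L(A_1,A_2)$ such that $\dCM(f)=\alpha$. Put
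\[
\fa_\Theta=\ker(\Theta)\cap\Oo_F,\qquad \Diff_\Theta(\alpha)=\{\fp:\chi_\fp(\alpha\fa_\Theta\fD)=-1\}.
\]
The Hecke correspondences $T_m$ and the intersection pairing $I$ on $\MMM^B$ are recalled in the appendix.

\begin{thmtwo}[Phillips]
Let $\Theta$ be as above and let $\alpha\in F$ be totally positive. The stack $\XXX^B_{\Theta,\alpha}$ is empty, and so has degree $0$, unless $\alpha\in\fD^{-1}$ and $\Diff_\Theta(\alpha)$ consists of one prime $\fp$. In that case let $\fP$ be the prime of $K$ above $\fp$, and $p$ the rational prime below it.
\begin{enumerate}
\item[(a)] $\XXX^B_{\Theta,\alpha}$ is zero-dimensional, and all of its points have characteristic $p$.
\item[(b)] Independently of $\alpha$ and $\Theta$, for every integer $m\geq1$,
\[
I(T_m\YYY_1^B,\YYY_2^B)=\sum_{\substack{\beta\in\fD^{-1},\ \beta\gg0\\ \Tr_{F/\QQ}(\beta)=m}}\ \sum_{\Omega:\Oo_K\to\Oo_B/\fm_B}\deg(\XXX^B_{\Omega,\beta}).
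\]
\item[(c)] For $p\nmid d_B$,
\[
\deg(\XXX^B_{\Theta,\alpha})=\tfrac12\log(p)\cdot\ord_\fp(\alpha\fp\fD)\cdot\rho(\alpha\fa_\Theta^{-1}\fp^{-1}\fD).
\]
\item[(d)] For $p\mid d_B$ the same formula holds, with $\ord_\fp(\alpha\fp\fD)$ replaced by $\ord_\fp(\alpha)$ if $\fP\mid\ker(\Theta)$, and by $\ord_\fp(\alpha\fp)$ if $\fP\nmid\ker(\Theta)$.
\end{enumerate}
\end{thmtwo}

The ideal $\fa_\Theta$ is a product of one prime above each $\ell\mid d_B$, and $\fD$ is prime to $d_B$. So the three formulas in (c) and (d) amount to the single formula
\begin{equation}\label{uniform}
\deg(\XXX^B_{\Theta,\alpha})=\tfrac12\log(p)\cdot\ord_\fp(\alpha\fa_\Theta^{-1}\fp\fD)\cdot\rho(\alpha\fa_\Theta^{-1}\fp^{-1}\fD),
\end{equation}
which is that of Theorem 1 with the ideal $\alpha\fa_\Theta^{-1}$ in place of $\alpha$. Our proof explains this. For suitable embeddings $\Oo_j\subset\Oo_B$, every object of $\XXX^B_\Theta$ has the form $A_j=\Oo_B\otimes_{\Oo_j}E_j$. Left multiplication by $\Oo_1$ and right multiplication by $\Oo_2$ make $\Oo_B$ an invertible $\Oo_K$-module $N$, which carries a totally positive form whose values generate $\fa_\Theta$. The new step, Theorem \ref{tensor}, is an isometry
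\begin{equation}\label{key}
L(A_1,A_2)\cong N\otimes_{\Oo_K}L(E_1,E_2)
\end{equation}
over \emph{every} connected base. Used over $\Fbar$ it yields the number of points of $\XXX^B_{\Theta,\alpha}$, and used over Artinian rings it yields their lengths. Neither calculation depends on whether $p$ divides $d_B$.

The only earlier proof of Theorem 2 known to us is that of \cite{Ph}. At $p\mid d_B$ it determines Dieudonn\'e modules and polarizations in coordinates, separates two types of pairs, and applies Grothendieck--Messing theory to each. At the other primes, and for the orbital integrals, it follows \cite{HY}. Formula \eqref{key} removes the quaternionic calculations, and we prove the two remaining facts about elliptic curves directly. No Dieudonn\'e theory, crystals, level structures or orbital integrals occur, and no result of \cite{Ph} or \cite{HY} is used. The related factorization of CM cross-ratios has analytic proofs under genus zero hypotheses, due to Daas \cite{Da1,Da2} and Crabit Nicolau \cite{CN}. Those proofs concern a product over $\alpha$, and not the individual stacks.

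Several ingredients have earlier sources. The statement of Theorem \ref{structure} is due to Phillips, who proves it differently. Splitting such surfaces by an idempotent, over a field, appears in Ufer \cite{Uf}, who credits Mori. Homomorphisms between Serre tensor products over a single ring are studied in \cite{AK}. The form $\dCM$ and the dual lattice argument of Lemma \ref{norms} come from \cite{HY}. Lemma \ref{genus} is a form of the classical genus theory used in \cite[\S6]{GZ}; see \cite{HY} and \cite{Da2} for other versions of the resulting count. Proposition \ref{lifting} is equivalent to the length calculation in \cite{HY}, and its inductive step adapts Gross's argument for canonical liftings \cite{Gr}. The appendix uses the Nakayama argument familiar from Kudla--Rapoport divisors \cite{KR}, and Sankaran \cite{Sa} studies such divisors on Shimura curves.

\subsection{Notation and standard facts}
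Stacks are Deligne--Mumford stacks, and $w_j=|\Oo_j^\times|$. A subscript $\ell$ on a $\ZZ$-module means tensor product with $\ZZ_\ell$. We call a prime $\fP$ of $K$ \emph{inert} if $\fp=\fP\cap\Oo_F$ is inert in $K$. Inspection of the decomposition group in $\Gal(K/\QQ)\cong(\ZZ/2\ZZ)^2$ shows that this happens exactly when the prime $p$ below $\fP$ splits in neither $K_1$ nor $K_2$, and that then $|\FF_\fP|=p^2$.

Besides the Hasse norm theorem and generalities on abelian schemes and quaternion orders, we use the following facts.

\begin{enumerate}
\item[(S1)] For a finitely generated projective $\Oo_j$-module $M$ and $E\in\YYY_j(S)$, the functor $T\mapsto M\otimes_{\Oo_j}E(T)$ is an abelian scheme $M\otimes_{\Oo_j}E$. This construction commutes with base change and with additive functors such as $\Lie$. An inclusion of modules of index $n$ induces an isogeny of degree $n$. See \cite[\S7]{Co}.
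\item[(S2)] The stack $\YYY_j$ is proper and \'etale over $\Oo_K$ \cite[Proposition 2.1.2]{Ho}. Its geometric points have automorphism group $\Oo_j^\times$, and $\Cl(\Oo_j)$ permutes the isomorphism classes in each geometric fiber simply transitively by $E\mapsto\fa\otimes E$. (By the first assertion it suffices to know this over $\mathbb C$, for which see \cite[Proposition II.1.2]{Si}.)
\item[(S3)] A curve in $\YYY_j(\Fbar)$ is supersingular if and only if $p$ does not split in $K_j$. For elliptic curves over an algebraically closed field, $\Hom(E,E')$ has rank at most $4$, with equality exactly when both are supersingular. In that case it contains an isogeny of degree prime to any given prime, and $\End(E')$ is a maximal order in the quaternion algebra ramified at $p$ and $\infty$. These results are Deuring's; see \cite[Chapter 13]{La} and \cite[Chapter 42]{Vo}.
\item[(S4)] The stack $\MMM^B$ is separated, regular, and flat of relative dimension one over $\Oo_K$; note that the primes dividing $d_B$ are unramified in $K$. Its objects carry canonical principal polarizations $\lambda$, and the QM degree is the integer $\deg^*(f)=\lambda_1^{-1}f^\vee\lambda_2f$. Taking degrees gives $\deg(f)=\deg^*(f)^2$. The stack $\MMM^B(m)$ of triples $(A_1,A_2,f)$ with $\deg^*(f)=m$ is finite and unramified over $\MMM^B\times_{\Oo_K}\MMM^B$, by the general theory of Hom schemes of polarized abelian schemes. See \cite[Part III]{BC}, \cite{Bu} and \cite[Chapter 3]{KRY}.
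\end{enumerate}

\section{QM abelian surfaces with CM}

In this section fix $j$ and write $\Oo=\Oo_j$. For each $\ell\mid d_B$ there are exactly two ring homomorphisms $\Oo\to\Oo_B/\fm_\ell$, and they are exchanged by $t\mapsto\bar t$.

Every ring homomorphism $\Oo\to\Oo_B/\fm_B$ lifts to an embedding $\Oo\to\Oo_B$. Indeed, by Eichler's theorem the maximal orders of $B$ are conjugate and the ideals of $\Oo_B$ are principal \cite[\S17.8]{Vo}. Since $K_j$ embeds in $B$, there is therefore some embedding of $\Oo$ in $\Oo_B$. Conjugating it by a generator of $\fm_\ell$ changes its reduction at $\ell$ and at no other prime dividing $d_B$.

\begin{theorem}\label{structure}
Given $\theta:\Oo\to\Oo_B/\fm_B$, choose an embedding $\Oo\subset\Oo_B$ with $\theta(t)=\bar t\bmod\fm_B$. Then $E\mapsto\Oo_B\otimes_\Oo E$ is an isomorphism $\YYY_j\to\YYY_j^B(\theta)$. Moreover $\YYY_j^B=\bigsqcup_\theta\YYY_j^B(\theta)$.
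\end{theorem}

\begin{proof}
Let $\Lambda=\Oo_B\otimes_\ZZ\Oo$ act on $\Oo_B$ by $(b\otimes t)x=bxt$. This module is projective, as we can check locally. For $\ell\nmid d_B$ we have $\Lambda_\ell\cong\mathrm M_2(\Oo_\ell)$, over which all lattices are projective. For $\ell\mid d_B$ the decomposition $\Oo_\ell\otimes_{\ZZ_\ell}\Oo_\ell\cong\Oo_\ell\times\Oo_\ell$ makes $\Oo_{B,\ell}$ a summand of $\Lambda_\ell$.

The kernel of $\Lambda\to\Oo_B$, $b\otimes t\mapsto bt$, is the left ideal generated by the elements $t\otimes1-1\otimes t$. By projectivity it equals $\Lambda(1-e)$ for an idempotent $e$. For $A\in\YYY_j^B(S)$ it follows that
\[
A^+=\{a\in A: i(t)a=\kappa(t)a\text{ for all }t\in\Oo\}=eA
\]
is a direct factor of $A$, hence an abelian scheme. It has dimension one, because $e$ and $1-e$ are conjugate in $\Lambda\otimes\QQ\cong\mathrm M_2(K_j)$. Thus $A^+\in\YYY_j(S)$, and there is a $\Lambda$-linear map
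\[
\mu:\Oo_B\otimes_\Oo A^+\to A,\qquad b\otimes a\mapsto i(b)a.
\]
If $A=\Oo_B\otimes_\Oo E$, then $A^+=E$, since $e\cdot\Oo_B$ is the centralizer $\Oo$ of $\Oo$ in $\Oo_B$, and $\mu$ is the identity. For the first assertion it therefore suffices to show that $\mu$ is an isomorphism if and only if $A$ lies in $\YYY_j^B(\theta)$.

We test $\mu$ on each $\ell$-divisible group $G=A[\ell^\infty]$. For $\ell\nmid d_B$ it is an isomorphism by Morita equivalence for $\mathrm M_2(\Oo_\ell)$. For $\ell\mid d_B$, write $\Oo_{B,\ell}=\Oo_\ell\oplus\Pi\Oo_\ell$ with $\Pi^2=\ell$ and $\Pi t=\bar t\Pi$. The decomposition of $\Oo_\ell\otimes\Oo_\ell$ gives $G=G^+\times G^-$, where $G^+$ and $G^-$ are defined by $\kappa(t)=i(t)$ and $\kappa(t)=i(\bar t)$ respectively. The element $\Pi$ induces isogenies $\Pi^\pm:G^\pm\to G^\mp$, and
\[
A[\fm_\ell]=\ker\Pi^+\times\ker\Pi^-,\qquad
\mu=\mathrm{id}\times\Pi^+:G^+\times G^+\to G^+\times G^-.
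\]
So $\mu$ is an isomorphism at $\ell$ exactly when $A[\fm_\ell]\subset G^-$. This is the condition imposed by $\theta$ at $\ell$.

For the second assertion we must show, for $\ell\mid d_B$, that $S$ is the disjoint union of an open set where $\Pi^+$ is an isomorphism and one where $\Pi^-$ is. The degrees of $\Pi^\pm$ are locally constant with product $\ell^2$, so it suffices to exclude $\deg\Pi^+=\ell$ at a geometric point. A kernel of order $\ell$ cannot be \'etale, because $\Oo/\ell\Oo=\FF_{\ell^2}$ acts on it. It would thus be the Frobenius kernel of $A^+$ in characteristic $\ell$. Then $G^-$ would be the Frobenius twist of $G^+$, and $\kappa(t)$ would act on $\Lie(G^-)$ as $t^\ell=\bar t$. This contradicts the normalization.
\end{proof}

Since $\Lie(\Oo_B\otimes_\Oo E)=\Oo_B\otimes_\Oo\Lie(E)$, objects of $\YYY_j^B$ satisfy \eqref{det}, so $\YYY_j^B$ does map to $\MMM^B$. From now on fix $\Theta$, and fix embeddings $\Oo_1,\Oo_2\subset\Oo_B$ as in the theorem for the two restrictions of $\Theta$. These identify $\XXX^B_\Theta$ with $\YYY_1\times_{\Oo_K}\YYY_2$.

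\section{Quadratic spaces}

\subsection{Hermitian lines}\label{lines}
Let $L$ be an $\Oo_K$-lattice with a $\QQ$-valued quadratic form $Q$ such that $Q(tf)=t\bar t\,Q(f)$ for $t\in K_1\cup K_2$. The bilinear form $[f,g]=Q(f+g)-Q(f)-Q(g)$ satisfies $[zf,g]=[f,\bar zg]$ for $z\in K_1\cup K_2$, hence for all $z\in K$. Define $q(f)\in F$ by
\begin{equation}\label{refine}
\Tr_{F/\QQ}(x\,q(f))=\tfrac12[xf,f]\qquad(x\in F).
\end{equation}
Then $q(zf)=z\bar z\,q(f)$ for $z\in K$, and $\Tr_{F/\QQ}(x^2q(f))=Q(xf)$ for $x\in F$. The last identity shows that $q$ is the only $F$-quadratic form with trace $Q$, and that $q$ is totally positive definite if $Q$ is positive definite. Applied to $\deg$ and $\deg^*$, this construction gives the forms $\dCM$.

\begin{definition}
A \emph{Hermitian line} is an invertible $\Oo_K$-module $L$ with a nonzero map $q:L\otimes\QQ\to F$ such that $q(zf)=z\bar z\,q(f)$. It is \emph{positive} if $q(f)\gg0$ for $f\neq0$. Writing $L=\fA f$ with $\fA$ a fractional ideal, its \emph{norm} is the fractional $\Oo_F$-ideal $\fn(L)=q(f)\Nm_{K/F}(\fA)$, which does not depend on $f$.
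\end{definition}

Hermitian lines are tensored over $\Oo_K$ by multiplying their forms, and then their norms multiply. Make $\Oo_B$ an invertible $\Oo_K$-module by
\[
(t_1\otimes t_2)\bullet b=\bar t_1\,b\,t_2,
\]
and let $q_B$ be the form attached to $Q=\Nrd$ by \eqref{refine}.

\begin{lemma}\label{norms}
The line $(\Oo_B,q_B)$ has norm $\fa_\Theta\fD^{-1}$. If $\fP$ is inert and $E_j\in\YYY_j(\Fbar)$, then $(L(E_1,E_2),\dCM)$ is a positive line of norm $\fp\fD^{-1}$.
\end{lemma}

\begin{proof}
In a Hermitian line we have $[xf,yf]=\Tr_{K/\QQ}(q(f)x\bar y)$. As the different of $K$ is $\fD\Oo_K$, the dual lattice is $L^\vee=\fn(L)^{-1}\fD^{-1}L$. When $Q$ is integral, $\fn(L)\fD$ is therefore the annihilator of $L^\vee/L$ in $\Oo_F$.

Let $R$ be a maximal order in a quaternion algebra over $\QQ_\ell$, with embeddings of $\Oo_1$ and $\Oo_2$, and let $t_1\otimes t_2$ act by $b\mapsto\bar t_1bt_2$ or by $b\mapsto t_2b\bar t_1$. If the algebra is split, $R$ is self-dual for $\Nrd$. Otherwise $R^\vee=\fm^{-1}$, where $\fm$ is the maximal ideal. The main involution and conjugation by a uniformizer both induce the nontrivial automorphism of $R/\fm$, so $\bar tb\equiv bt\pmod R$ for $t\in R$ and $b\in\fm^{-1}$. For either action, the annihilator of $R^\vee/R$ is thus the kernel of
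\begin{equation}\label{residue}
\Oo_K\to R/\fm,\qquad t_1\otimes t_2\mapsto t_1t_2 .
\end{equation}

For $R=\Oo_{B,\ell}$ with $\ell\mid d_B$, the map \eqref{residue} is the $\ell$-component of $z\mapsto\Theta(\bar z)$. This proves the first claim.

For the second, (S3) shows that $L(E_1,E_2)$ is invertible and contains an isogeny $\psi$ of degree prime to $\ell$. The map $\varphi\mapsto\varphi\psi^{-1}$ identifies $L(E_1,E_2)_\ell$ with $R=\End(E_2)_\ell$, and $\deg$ with a unit multiple of $\Nrd$. Here $\Oo_1$ is embedded by $t\mapsto\psi t\psi^{-1}$. Only $\ell=p$ contributes. There the action on $\Lie(E_2)$ embeds $R/\fm$ in $\Fbar$, and since both actions are normalized, \eqref{residue} becomes reduction modulo $\fP$.
\end{proof}

Choose $\delta_j\in\Oo_j$ with $\delta_j^2=d_j$, and put $\sqrt D=\delta_1\otimes\delta_2$. As $\Nrd$ is indefinite, the two real conjugates of $q_B(1)$ have opposite signs, and so do those of $\sqrt D$. After changing the sign of $\delta_2$ if necessary,
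\[
N=(\Oo_B,\sqrt D\,q_B)
\]
is a positive Hermitian line. By the lemma, $\fn(N)=\fa_\Theta$.

\subsection{The tensor product formula}

\begin{theorem}\label{tensor}
Let $S$ be a connected $\Oo_K$-scheme, let $E_j\in\YYY_j(S)$, and put $A_j=\Oo_B\otimes_{\Oo_j}E_j$. There is an $\Oo_K$-linear isomorphism
\[
\Psi:N\otimes_{\Oo_K}L(E_1,E_2)\to L(A_1,A_2),
\]
compatible with base change, such that $\dCM\Psi(b\otimes\varphi)=\sqrt D\,q_B(b)\dCM(\varphi)$.
\end{theorem}

\begin{proof}
\emph{The isomorphism.} Put $L=L(E_1,E_2)$ and
\[
P=\Hom(E_1,A_2)=\Oo_B\otimes_{\Oo_2}L.
\]
The ring $\Oo_1$ acts on $P$ on the left through $\Oo_B$, and on the right through $E_1$. Write $\Oo_1=\ZZ[\omega]$ with $\omega=(d_1+\delta_1)/2$. Then $P$ is a module over
\[
C=\Oo_1\otimes_\ZZ\Oo_1=\Oo_1[X]/\big((X-\omega)(X-\bar\omega)\big),
\]
where $X$ is the left action of $\omega$ and the coefficients act on the right. Since $\Oo_B$ and $L$ are projective over $\Oo_K$, the module $P$ is a summand of a sum of copies of $\Oo_K\otimes_{\Oo_2}\Oo_K=C\otimes_\ZZ\Oo_2$. So $P$ is projective over $C$.

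In $C$, each of $X-\omega$ and $X-\bar\omega$ generates the annihilator of the other. Multiplication by $X-\bar\omega$ therefore gives an isomorphism
\[
P/(X-\omega)P\xrightarrow{\ \sim\ }\ker(X-\omega\mid P).
\]
The source is $N\otimes_{\Oo_K}L$. The target is the group of maps $E_1\to A_2$ that are linear for $\Oo_1\subset\Oo_B$, which is $L(A_1,A_2)$ by adjunction. On both sides $\Oo_K$ acts through $L$. This defines $\Psi$. Explicitly, for $x\in\Oo_B$ and a point $a$ of $E_1$,
\begin{equation}\label{explicit}
2\Psi(b\otimes\varphi)(x\otimes a)=x\delta_1b\otimes\varphi(a)+xb\otimes\varphi(\delta_1a).
\end{equation}

\emph{The forms.} We may assume $L\ne0$. Since $B=K\bullet1$, it suffices to treat $b=1$. Let $\varphi\neq0$, and put
\[
f=\Psi(1\otimes\varphi),\qquad \delta=\varphi\delta_1\varphi^{-1}\in\End(E_2)\otimes\QQ .
\]
The elements $\delta_1,\delta_2,\delta$ have trace zero, so
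\[
s=\delta_1\delta_2+\delta_2\delta_1=\Trd(\delta_1\delta_2)\in\ZZ,\qquad
s'=\delta\delta_2+\delta_2\delta=\Trd(\delta_2\delta)\in\QQ,
\]
where $s$ is computed in $B$ and $s'$ in $\End(E_2)\otimes\QQ$. Consider the maps
\begin{align*}
E_1^2&\to A_1,& (a,a')&\mapsto1\otimes a+\delta_2\otimes a',\\
E_2^2&\to A_2,& (a,a')&\mapsto1\otimes a+\delta_1\otimes a'.
\end{align*}
Both $\Oo_1+\delta_2\Oo_1$ and $\Oo_2+\delta_1\Oo_2$ contain the lattice with basis $1,\delta_1,\delta_2,\delta_1\delta_2$ with index $4$. By (S1) the two maps are isogenies of the same degree. By \eqref{explicit} they turn $2f$ into $\varphi\times\varphi$ followed by
\[
\begin{pmatrix}\delta&s+\delta_2\delta\\1&-\delta_2\end{pmatrix}
=\begin{pmatrix}1&\delta\\0&1\end{pmatrix}
\begin{pmatrix}0&s+s'\\1&0\end{pmatrix}
\begin{pmatrix}1&-\delta_2\\0&1\end{pmatrix}.
\]
The unipotent factors are quasi-isogenies of degree one. Hence $16\deg(f)=(s+s')^2\deg(\varphi)^2$, that is,
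\[
\deg^*(f)=\tfrac14|s+s'|\deg(\varphi).
\]
On the other hand $\sqrt D\bullet1=-\delta_1\delta_2$ and $\sqrt D\bullet\varphi=-\delta_2\delta\varphi$. Taking $x=1$ and $x=\sqrt D$ in \eqref{refine} gives
\[
q_B(1)=\frac12-\frac{s}{4\sqrt D},\qquad
\dCM(\varphi)=\Big(\frac12-\frac{s'}{4\sqrt D}\Big)\deg(\varphi),
\]
and so
\[
\Tr_{F/\QQ}\big(\sqrt D\,q_B(1)\dCM(\varphi)\big)=-\tfrac14(s+s')\deg(\varphi).
\]
This trace and $\deg^*(f)$ are both positive and have the same absolute value, so they are equal. Thus the two $F$-quadratic forms $\dCM\Psi(1\otimes\varphi)$ and $\sqrt D\,q_B(1)\dCM(\varphi)$ in $\varphi$ have the same trace, and they coincide.
\end{proof}

\subsection{Group actions}
The isomorphism classes of positive lines of norm $\Oo_F$ form a group $\mathscr U$ under tensor product. This group acts simply transitively on the classes of positive lines of any given norm, provided such lines exist. For fractional ideals $\fa_j$ of $K_j$, define an element of $\mathscr U$ by
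\[
U(\fa_1,\fa_2)=\Big(\fa_1\otimes_\ZZ\fa_2\subset K,\ \ q(z)=\frac{z\bar z}{\Nm(\fa_1)\Nm(\fa_2)}\Big).
\]

\begin{lemma}\label{genus}
The homomorphism $U:\Cl(\Oo_1)\times\Cl(\Oo_2)\to\mathscr U$ is bijective, and every Hermitian line has $w_1w_2/2$ automorphisms.
\end{lemma}

\begin{proof}
Write an element of $\mathscr U$ as $(\fA,\gamma z\bar z)$ with $\gamma\gg0$ and $\gamma\Nm_{K/F}(\fA)=\Oo_F$. As $K/F$ is unramified at finite primes, $\gamma$ is a local norm everywhere, hence a norm. So we may take $\gamma=1$. Then $\fA\bar\fA=\Oo_K$, whence $\fA=\fC\bar\fC^{-1}$ with $\fC$ the numerator of $\fA$. Let $\fa_j=\Nm_{K/K_j}(\fC)$. Both ideals have norm $n=\Nm_{K/\QQ}(\fC)$, and writing them as products of conjugates of $\fC$ gives
\[
\fa_1\fa_2\Oo_K=n\,\fC\bar\fC^{-1}=n\fA .
\]
So $U(\fa_1,\fa_2)\cong(\fA,z\bar z)$, and $U$ is surjective.

An isomorphism from the trivial line to $U(\fa_1,\fa_2)$ is a generator $z$ of $\fa_1\otimes\fa_2$ with $z\bar z=\Nm(\fa_1)\Nm(\fa_2)$. If $z=a+b\delta_1+c\delta_2+d\sqrt D$ with rational coefficients, the coefficient of $\sqrt D$ in $z\bar z$ is $2(ad-bc)$. Since $z\bar z$ is rational, $z$ is a pure tensor $t_1\otimes t_2$. Thus $t_1\Oo_1\otimes t_2\Oo_2=\fa_1\otimes\fa_2$. Applying a nonzero $\QQ$-linear form to one factor at a time shows that $\fa_j=r_jt_j\Oo_j$ with $r_j\in\QQ_{>0}$, and then $r_1r_2=1$. So both $\fa_j$ are principal, and $U$ is injective.

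Taking $\fa_j=\Oo_j$, the same argument shows that the group $\{z\in\Oo_K^\times:z\bar z=1\}$ is $(\Oo_1^\times\times\Oo_2^\times)/\{\pm1\}$. This is the automorphism group of every Hermitian line.
\end{proof}

For a nonzero element $f$ of a Hermitian line $L$, let $\fB_f$ be the integral ideal with $\Oo_Kf=\fB_fL$. Then
\begin{equation}\label{content}
\Nm_{K/F}(\fB_f)=q(f)\,\fn(L)^{-1}.
\end{equation}

\begin{proposition}\label{count}
Let $\fP$ be inert and put $\fc=\fa_\Theta\fp\fD^{-1}$. Then $(A_1,A_2)\mapsto L(A_1,A_2)$ is a bijection from $[\XXX^B_\Theta(\Fbar)]$ to the set of classes of positive lines of norm $\fc$. For $\alpha\gg0$,
\[
\sum_{x\in[\XXX^B_{\Theta,\alpha}(\Fbar)]}\frac1{|\Aut(x)|}=\frac12\,\rho(\alpha\fc^{-1}).
\]
\end{proposition}

\begin{proof}
By Theorem \ref{tensor} and Lemma \ref{norms}, $L(A_1,A_2)\cong N\otimes L(E_1,E_2)$ is positive of norm $\fc$. The natural quasi-isogeny $\fa\otimes E\to E$ has degree $\Nm(\fa)$. Such quasi-isogenies identify $L(\bar\fa_1^{-1}\otimes E_1,\fa_2\otimes E_2)$ with the lattice $(\fa_1\otimes\fa_2)\bullet L(E_1,E_2)$, with its degree form divided by $\Nm(\fa_1)\Nm(\fa_2)$. As $\bar\fa_1^{-1}$ is in the class of $\fa_1$,
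\[
L(\fa_1\otimes E_1,\fa_2\otimes E_2)\cong U(\fa_1,\fa_2)\otimes L(E_1,E_2).
\]
By (S2) and Lemma \ref{genus}, our map is an equivariant map of $\mathscr U$-torsors, hence a bijection.

Each pair $(A_1,A_2)$ has $w_1w_2$ automorphisms, so the sum in question equals
\[
\frac1{w_1w_2}\sum_L\#\{f\in L:q(f)=\alpha\},
\]
where $L$ runs over the classes of positive lines of norm $\fc$. The group $\Aut(L)$ has order $w_1w_2/2$ and acts freely on nonzero vectors. So the sum is half the number of isomorphism classes of pairs $(L,f)$ with $q(f)=\alpha$. Such a pair is isomorphic to the line $(\fB_f^{-1},\alpha z\bar z)$ with the vector $1$. By \eqref{content}, the classes correspond bijectively to the integral ideals of relative norm $\alpha\fc^{-1}$.
\end{proof}

\section{Deformation theory}\label{deformation}

We need only the usual obstruction to lifting a morphism. Let $R$ be a Noetherian local ring with residue field $k$, and let $J$ be a proper ideal killed by the maximal ideal. Let $A_1,A_2$ be abelian schemes over $R$, and $f:A_1\to A_2$ a homomorphism over $R/J$. By smoothness, $f$ lifts to morphisms $f_a:U_a\to A_2$ on an affine open cover of $A_1$. The differences $f_a-f_b$ form a \v Cech cocycle, whose class
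\[
o(f)\in H^1(A_{1,k},\OOO)\otimes_k\Lie(A_{2,k})\otimes_kJ
\]
vanishes exactly when $f$ lifts to a morphism over $R$. Such a lift can be translated to preserve the origin. It is then a homomorphism, and by rigidity it is the only homomorphism lifting $f$. By construction, $o(f)$ is additive in $f$, and is compatible with quotients of $J$ and with composition on either side with homomorphisms defined over $R$.

Let $\fP$ be inert, let $\WWW$ be the completed strict henselization of $\Oo_K$ at $\fP$, and put $\WWW_n=\WWW/\fP^n\WWW$. By (S2), any $E_j\in\YYY_j(\Fbar)$ lifts uniquely to $\YYY_j(\WWW)$. Let $L_n$ be the $\Oo_K$-module of homomorphisms between these lifts over $\WWW_n$, so that $L_1\supset L_2\supset\cdots$.

\begin{proposition}\label{lifting}
For all $n\geq1$ we have $L_n=\fP^{n-1}L_1$.
\end{proposition}

\begin{proof}
The obstruction map $o_n$ on $L_n$ has kernel $L_{n+1}$ and takes values in a one-dimensional $\Fbar$-vector space. Pullback by $\bar t_1$ acts on $H^1(E_1,\OOO)=\Lie(E_1^\vee)$ as the derivative of the dual isogeny, that is, as $t_1$. Also $t_2$ acts on $\Lie(E_2)$ as $t_2$. So $o_n$ is $\Oo_K$-linear, and
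\[
\fP L_n\subset L_{n+1}\subset L_n.
\]
Since $L_1$ is invertible, it suffices to prove that $L_{n+1}\neq L_n$ for all $n$. Duality of isogenies makes this claim symmetric in $E_1$ and $E_2$, so we may assume $p\nmid d_1$. Then $K/K_2$ is unramified at $\fP$, and some $\pi\in\Oo_2$ is a uniformizer of $\WWW$. We use induction on $n$.

Suppose $L_2=L_1$, and choose $\psi\in L_1$ of degree $d$ prime to $p$. For any $u\in\End(E_2)$, the endomorphism $du=(u\psi)\psi^\vee$ lifts to $\WWW_2$. The action on the Lie algebra of the lift then gives a ring homomorphism $\End(E_2)_p\to\WWW_2$ sending the nonunit $\pi$ to $\pi\neq0$. But $\End(E_2)_p$ is the maximal order $\ZZ_{p^2}\oplus\ZZ_{p^2}\Pi$ of a division algebra, and its maximal ideal is generated by the commutators $a\Pi-\Pi a=(a-\bar a)\Pi$ with $a\in\ZZ_{p^2}$. Every homomorphism from it to a commutative ring therefore kills all nonunits. This contradiction shows that $L_2\neq L_1$.

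Now let $\varphi\in L_n\smallsetminus L_{n+1}$. We show that $\pi\varphi\in L_{n+1}$ does not lie in $L_{n+2}$. Work over $\WWW_{n+2}$. Cover the lift of $E_1$ by affine neighborhoods $U_a$ of the origin, and choose lifts $\varphi_a$ of $\varphi$ on them that preserve the origin. Fix a coordinate $T$ on the formal group of the lift of $E_2$. Then $T(\varphi_a-\varphi_b)=\pi^nc_{ab}$, where the functions $c_{ab}$ reduce modulo $\pi$ to a cocycle representing $o_n(\varphi)\neq0$.

The endomorphism $\pi$ acts on the formal group by a power series $\pi T+rT^2+\cdots$. Its reduction is inseparable, hence a series in $T^p$. Since $3n\geq n+2$,
\[
T(\pi\varphi_a-\pi\varphi_b)=\pi^{n+1}c_{ab}+r\pi^{2n}c_{ab}^2 .
\]
Modulo $\pi^{n+1}$ the maps $\pi\varphi_a$ thus glue to the homomorphism $\pi\varphi\in L_{n+1}$, and the right side represents its obstruction $o_{n+1}(\pi\varphi)$. The second term vanishes unless $n=1$ and $p=2$. In that case $(c_{ab}^2)$ reduces to a coboundary, because Frobenius kills $H^1(E_1,\OOO)$ on a supersingular curve. In all cases $o_{n+1}(\pi\varphi)$ is given by the class of $(c_{ab})$, which is nonzero.
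\end{proof}

\section{Final formula}

\begin{proof}[Proof of Theorem {\upshape 2}, except for {\upshape (b)}]
Let $\alpha\in F^\times$ be arbitrary. By (S4), the stack $\XXX^B_{\Theta,\alpha}$ is finite and unramified over $\XXX^B_\Theta\cong\YYY_1\times_{\Oo_K}\YYY_2$, which is proper and \'etale over $\Oo_K$. Each of its points is therefore represented by a triple $x=(A_1,A_2,f)$ over $\overline K$ or over some $\Fbar$.

Given such a triple, write $A_j=\Oo_B\otimes_{\Oo_j}E_j$. By Theorem \ref{tensor}, the $\Oo_K$-module $L(E_1,E_2)$ is nonzero, so it has rank at least $4$ over $\ZZ$. By (S3), the base field is $\Fbar$ with $\fP$ inert. By Proposition \ref{count} and \eqref{content}, we have $\alpha\gg0$ and
\begin{equation}\label{final}
\Nm_{K/F}(\fB_f)=\alpha\fa_\Theta^{-1}\fp^{-1}\fD,\qquad \fp=\fP\cap\Oo_F .
\end{equation}
The left side is integral and has even order at every prime inert in $K$. Hence $\alpha\in\fD^{-1}$ and $\Diff_\Theta(\alpha)=\{\fp\}$. This proves the assertion on emptiness. It also shows that all points lie over the single prime $\fP$, which gives (a).

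As $\XXX^B_{\Theta,\alpha}$ is unramified over $\Oo_K$, its strictly henselian local ring at $x$ is $\WWW_\nu$, where $\nu$ is the largest $n$ such that $f$ lifts to $\WWW_n$. Apply Theorem \ref{tensor} over $\WWW_n$. Together with Proposition \ref{lifting}, it shows that the elements of $L(A_1,A_2)$ which lift to $\WWW_n$ form the submodule
\[
\Psi(N\otimes_{\Oo_K}L_n)=\fP^{n-1}L(A_1,A_2).
\]
By \eqref{final},
\[
\nu=1+\ord_\fP(\fB_f)=\tfrac12\ord_\fp(\alpha\fa_\Theta^{-1}\fp\fD),
\]
which does not depend on $x$. So whenever $\alpha\gg0$ and $\Diff_\Theta(\alpha)=\{\fp\}$, Proposition \ref{count} gives
\[
\deg(\XXX^B_{\Theta,\alpha})=\log(p^2)\cdot\tfrac12\ord_\fp(\alpha\fa_\Theta^{-1}\fp\fD)\cdot\tfrac12\rho(\alpha\fa_\Theta^{-1}\fp^{-1}\fD).
\]
This is \eqref{uniform}, and (c) and (d) follow.
\end{proof}

\appendix
\section{Hecke correspondences}

It remains to prove (b). Write $\MMM=\MMM^B$, and let $\pi_1,\pi_2:\MMM(m)\to\MMM$ be the two projections. As in \cite{Ph}, $T_m=\pi_{2*}\pi_1^*$, where $\pi_1^*$ takes a prime divisor to the cycle of its inverse image and $\pi_{2*}$ is the push-forward of cycles \cite{Vi}. For distinct prime divisors, $I$ is the arithmetic degree of their intersection, and it is extended bilinearly.

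Put $k=\Fbar$, where $\fP$ is now any prime, and let $\WWW$ again be the completed strict henselization of $\Oo_K$ at $\fP$. For $z\in\MMM(k)$, the completed strictly henselian local ring $R_z$ is regular of dimension two, so $\lg R_z/(c,c')$ is additive in each of two coprime elements $c,c'$. Hence two effective divisors without common component, with local equations $c_z$ and $c_z'$, have intersection number
\begin{equation}\label{pairing}
\sum_\fP\log|\FF_\fP|\sum_{z\in[\MMM(\Fbar)]}\frac{\lg R_z/(c_z,c'_z)}{|\Aut(z)|}.
\end{equation}

Let $\ZZZ=\YYY_1^B\times_{\MMM,\pi_1}\MMM(m)$, and let $g:\ZZZ\to\MMM$ be induced by $\pi_2$. This map is representable, since an automorphism of $(A_1,A_2,f)$ is determined by its effect on $A_2$. It is finite and unramified by (S2), (S4) and Theorem \ref{structure}. The case $m=1$ shows that the same holds for $\YYY_1^B\to\MMM$, and likewise for $\YYY_2^B\to\MMM$.

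Each point $y$ of the fiber of $\YYY_j^B$ over $z$ thus gives a surjection $R_z\to\WWW$, whose kernel is a principal ideal $(t_y)$. In characteristic zero a normalized action is determined by its effect on the Lie algebra, so $\YYY_j^B\to\MMM$ is a closed immersion on generic fibers. The branches $t_y=0$ are therefore distinct, and the divisor $\YYY_j^B$ has local equation $\prod_yt_y$.

\begin{lemma}\label{principal}
Let $x=(A_1,A_2,f)\in\MMM(m)(k)$ lie over $(z_1,z_2)$, and let $y\in\YYY_1^B(k)$ lie over $z_1$. Put $R=R_{z_1}\widehat\otimes_\WWW R_{z_2}$. The completed local ring of $\MMM(m)$ at $x$ is $R/(h)$ for some $h$, and $(t_y,h)$ is a regular sequence in $R$.
\end{lemma}

\begin{proof}
The local ring is $R/J$, where $J$ is the smallest ideal modulo which $f$ lifts. Let $\fm$ be the maximal ideal of $R$, and let $V(A)$ denote the dual of $H^1(A,\OOO)$, a covariant additive functor. As $f$ is $\Oo_B$-linear, the obstruction to lifting it from $R/J$ to $R/\fm J$ lies in
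\[
\Hom_{\Oo_B\otimes k}\big(V(A_1),\Lie(A_2)\big)\otimes_kJ/\fm J .
\]
By Theorem \ref{structure}, $V(A_1)=\Oo_B\otimes_{\Oo_1}V(E_1)$ for an elliptic curve $E_1$ and an embedding $\Oo_1\subset\Oo_B$. The first factor is therefore an eigenspace of $\Oo_1$ in the plane $\Lie(A_2)$.

Now $\Oo_1$ does not act on this plane by scalars. If $p\mid d_B$, this follows from \eqref{det} because $p\nmid d_1$. If $p\nmid d_B$, then $\Oo_1\otimes k$ is a two-dimensional subalgebra of $\Oo_B\otimes k=\End_k(\Lie(A_2))$. So the eigenspace has dimension at most one, and the obstruction has the form $v\otimes h$ with $h\in J$. Then $f$ lifts modulo $\fm J+(h)$, and Nakayama's lemma gives $J=(h)$.

Since $R$ is flat over $R_{z_1}$, the element $t_y$ is not a zero divisor in $R$, and $R/(t_y)=R_{z_2}$ is a domain. If $h$ vanished in it, $g$ would be \'etale at $(y,x)$. As $\MMM$ is flat of relative dimension one, $\ZZZ$ would then have infinitely many complex points. But over $\mathbb C$ there are only finitely many $A_1$, each with finitely many subgroups of order $m^2$.
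\end{proof}

\begin{proof}[Proof of Theorem {\upshape 2(b)}]
A regular sequence in a Noetherian local ring may be permuted, so each $t_y$ in the lemma is a non-zero-divisor in $R/(h)$. The cycle cut out on $\MMM(m)$ by a product of the $t_y$ is thus the sum of the cycles cut out by the factors. It follows that $\pi_1^*\YYY_1^B$ is the push-forward of the cycle $[\ZZZ]$, and so $T_m\YYY_1^B=g_*[\ZZZ]$.

By the lemma, the pullback of $g$ to $\Spec R_z$ is $\bigsqcup_w\Spec R_z/(h_w)$, where $w$ runs over the fiber of $g$ at $z$ and each $h_w$ is nonzero. So $T_m\YYY_1^B$ has local equation $\prod_wh_w$.

The stack $\ZZZ\times_\MMM\YYY_2^B$ classifies triples $(A_1,A_2,f)$ with $A_j\in\YYY_j^B$ and $\deg^*(f)=m$. By Theorem \ref{structure}, and because $\dCM(f)$ is locally constant,
\[
\ZZZ\times_\MMM\YYY_2^B=\bigsqcup_{\Tr_{F/\QQ}(\beta)=m}\ \bigsqcup_{\Omega:\Oo_K\to\Oo_B/\fm_B}\XXX^B_{\Omega,\beta}.
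\]
By Section 5 this stack is zero-dimensional, and only totally positive $\beta\in\fD^{-1}$ contribute. In particular the two divisors have no common component. With $y$ now running over the fiber of $\YYY_2^B$ at $z$, the length in \eqref{pairing} is
\[
\lg R_z\Big/\Big(\prod_wh_w,\prod_yt_y\Big)=\sum_{w,y}\lg R_z/(h_w,t_y).
\]
The $\Aut(z)$-orbits of pairs $(w,y)$ are the isomorphism classes of points of $\ZZZ\times_\MMM\YYY_2^B$ above $z$. The stabilizers are their automorphism groups, and the rings $R_z/(h_w,t_y)$ are their local rings. So \eqref{pairing} equals $\deg(\ZZZ\times_\MMM\YYY_2^B)$, which proves (b).
\end{proof}

\begin{remark}
We have avoided assuming that the $\pi_i$ are finite flat, as they are for modular curves, because this can fail when $m$ is not prime to $d_B$. Take $m=p\mid d_B$. In characteristic zero the only possible kernel of $f$ is $A_1[\fm_p]$, so $\pi_1$ has generic degree one. In characteristic $p$ the Frobenius kernel is also possible. For $A_1=\Oo_B\otimes_{\Oo_1}E_1$ it differs from $A_1[\fm_p]$, because $\fm_p$ does not kill $\Lie(A_1)$.
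\end{remark}

\end{document}
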